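# Arithmetic quantization of channel states in the chaotic $x^2y^2$ Yang–Mills Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the high-energy states of the $x^2y^2$ Yang–Mills Hamiltonian that lie along its classical escape channels. These states are usually quantized by a Born–Oppenheimer (Airy) rule. We prove that the Airy states are not asymptotic eigenfunctions, because the channel amplitudes of every sequence of high-energy eigenfunctions satisfy a matching equation that couples infinitely many transverse modes. We then construct states that do stay in the channels. They occur when $\frac23E^{3/2}$ is close to $\pi R/8$, with $R$ an odd multiple of $\mathrm{lcm}(1,5,\dots,4N+1)$. At these energies, successive passages through the origin undo one another. The resulting quantization rule locates infinitely many true eigenvalues with error $O(E^{-1/2-\delta})$ for every $\delta<9\ln2/32$, a power of $E$ below the mean level spacing. Within the resonant windows the rule is also necessary, and it determines the limiting spectral distribution of the Airy state.

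## I. Introduction

Quantum fluctuations can confine a particle along directions in which the classical potential is flat. The basic example is the Yang–Mills Hamiltonian $-\frac12\nabla^2+\alpha x^2y^2$, $\alpha>0$. A dilation turns it into $(\alpha/4)^{1/3}H$, where

$$H=-\partial_x^2-\partial_y^2+x^2y^2 .$$

Simon proved that $H$ has discrete spectrum [1] and that the number of eigenvalues below $E$ is asymptotic to $\pi^{-1}E^{3/2}\ln E$ [2]. The mean level spacing is therefore of order $E^{-1/2}/\ln E$.

Quiroz-Juarez, Zurita, Olivares-Pilon and Escobar Ruiz [3] describe individual channel states by freezing the transverse oscillator in its ground state. The resulting potential $|x|$ gives the WKB rule

$$\Theta\equiv\tfrac23E^{3/2}=\tfrac\pi2\left(m+\tfrac12\right),\tag{1}$$

which they compare with six numerical levels. Adiabatic quantization of this and closely related quartic oscillators goes back to Refs. [4–6]. Tomsovic [7] used it to refine the mean level density, and bound states and resonances in related valley models have recently been computed in Ref. [8]. To our knowledge, no quantization rule for the channel states of $H$ has been proved at high energy.

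The difficulty lies at the origin, where the transverse frequency vanishes. A fast particle crossing it stays in the lowest mode with probability $2^{-1/2}$, however large its energy. The same squeezing of an oscillator is familiar from cosmological preheating [9].

In this work we keep all the even transverse modes and control the passage through the origin. Mode $2j$ acquires a phase proportional to $\Theta/(4j+1)$ in the channel. At special values of $\Theta$ these phases reverse the squeezing, and (1) is replaced by

$$\Theta=\frac{\pi R}{8}+\epsilon,\qquad \epsilon\in\Sigma_\beta,\tag{2}$$

where $\Sigma_\beta$ is a discrete set that does not depend on the energy. In the units of Ref. [3], the levels are $[\frac34\sqrt\alpha\,(\pi R/8+\epsilon)]^{2/3}$.

We use the oscillator solutions of Lewis and Riesenfeld [10]. The matching follows the idea of transfer-operator quantization [11], and the limiting problem is a quantum graph [12]. The cancellation is analogous to quantum antiresonance in kicked rotors [13]. Its occurrence in $H$, and the theorems below, appear to be new.

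## II. Channel states and quantization rule

We work with wave functions that are even in $y$ and have a fixed parity $\sigma=\pm1$ in $x$. Put $k=\sqrt E$, $b=2^{-1/2}$ and $q_j=4j+1$ for $j\ge0$. The symbol $q$ denotes multiplication of a sequence by $q_j$.

### A. Born–Oppenheimer states

Let $h_n$ be the normalized Hermite functions. For $x>0$ define

$$\chi_j=x^{1/4}h_{2j}(x^{1/2}y),\qquad \varphi_j=\sqrt\pi\,z_j^{1/4}\,\mathrm{Ai}(q_j^{1/3}x-z_j),\qquad z_j=Eq_j^{-2/3}.$$

Thus $\chi_j$ is an eigenfunction of $H_\perp=-\partial_y^2+x^2y^2$ with eigenvalue $q_jx$, and $-\varphi_j''+q_jx\varphi_j=E\varphi_j$.

Extend $\varphi_j\chi_j$ to $x<0$ with parity $\sigma$, normalize it, and call the result $\Phi_j^E$. These functions are orthonormal in $j$. The state behind (1) is $\Phi_0^E$. We also need the channel phases

$$\theta_j=\frac{\Theta}{q_j}-\frac\pi4+\frac{\pi j}2 .$$

### B. Universal levels

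Define a real symmetric matrix $J$ by

$$\sum_{j,l\ge0}J_{jl}\frac{s^{2j}s'^{\,2l}}{\sqrt{(2j)!\,(2l)!}}=2^{-1/4}e^{b(s^2+s'^2)/2}\cos(bss').\tag{3}$$

Section III shows that $J^2=1$. Fix an odd multiple $\beta$ of $\pi/4$. Let $\Sigma_\beta$ be the set of real $\epsilon$ for which

$$\sin(\beta+\epsilon/q)\,c+J\sin(\epsilon/q)\,c=0\tag{4}$$

has a nonzero solution $c\in\ell^2$. A solution is *normalized* if it is real and $\sum_jc_j^2/q_j=1$. Let $p_\epsilon$ be the maximum of $c_0^2$ over the normalized solutions, and write $\operatorname{sinc}s=\sin s/s$.

**Proposition 1.** *The set $\Sigma_\beta$ is discrete and meets every closed interval of length $\pi$. Each solution of (4) satisfies $|c_j|\le Cr^j$ for every $r>b$. For every real $\epsilon_0$,*

$$\sum_{\epsilon\in\Sigma_\beta}p_\epsilon\operatorname{sinc}^2(\epsilon-\epsilon_0)=1.\tag{5}$$

### C. Main results

Let $M_N=\mathrm{lcm}(q_0,\dots,q_N)$. A positive integer $R$ is *$N$-resonant* if

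$$M_N\mid R,\qquad e^{i\pi(R-2)/4}=\sigma e^{i\beta}.$$

These integers are odd and form one residue class modulo $8M_N$. Set

$$E(R,\epsilon)=\left[\tfrac32(\pi R/8+\epsilon)\right]^{2/3}.$$

**Theorem 1 (channel states).** *Fix $\epsilon\in\Sigma_\beta$, a normalized solution $c$, and $r\in(b,1)$. There are constants $C,N_0$ with the following property. If $N\ge N_0$, $R$ is $N$-resonant and $E=E(R,\epsilon)$, then some unit vector $u$ in the domain of $H$ satisfies*

$$\|(H-E)u\|\le CE^{-1/2}\left(r^N+E^{-3/8}\right),$$

$$\Big\|u-\sum_j\pm c_jq_j^{-1/2}\Phi_j^E\Big\|\le C\left(r^N+E^{-3/8}\right),$$

*for suitable signs.*

**Corollary.** *Let $0<\delta<\delta_*=9\ln2/32=0.1949\ldots$ and $\kappa<\frac32(1-\delta/\delta_*)$. For all large $X$, at least $X^\kappa$ of these energies lie in $[X,2X]$ and have the following properties.*

1. *$H$ has an eigenvalue within $CE^{-1/2-\delta}$ of $E$. If $\sigma=1$, it has two, belonging to different one-dimensional representations of the symmetry group $D_4$.*
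2. *For all $T$, $\|e^{-iTH}u-e^{-iTE}u\|\le C|T|E^{-1/2-\delta}$.*
3. *For any fixed $y_0>0$, the probability of the tube $|y|\le y_0$ in the state $u$ tends to $1$ as $X\to\infty$.*

By Simon's law, only a fraction $O(X^{-\delta}\ln X)$ of $[X,2X]$ lies this close to the spectrum. The lifetime in item 2 also exceeds the Heisenberg time, which is of order $E^{1/2}\ln E$.

The next theorem is a converse for true eigenfunctions.

**Theorem 2 (matching equation).** *Let $u_n$ be real normalized eigenfunctions with eigenvalues $E_n\to\infty$. Pass to a subsequence along which, for every $j$, the overlaps $\langle\Phi_j^{E_n},u_n\rangle$ converge to some $a_j$ and the factors $e^{i\theta_j}$ converge. With the limiting phases, $W_j=q_j^{1/2}a_je^{-i\theta_j}$ satisfies*

$$J\overline W=\sigma W\tag{6}$$

*componentwise. Moreover:*

*(a) Either all $a_j$ vanish or infinitely many are nonzero, and*

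$$a_0^2\le\frac{3-2^{-1/2}}{4-2^{3/4}}<0.99 .$$

*(b) Suppose $E_n=E(R_n,\epsilon_n)$, where $R_n$ is $N_n$-resonant, $N_n\to\infty$ and $\epsilon_n\to\epsilon$. Then $(\pm q_j^{1/2}a_j)$ is an $\ell^2$ solution of (4). In particular, all $a_j$ vanish unless $\epsilon\in\Sigma_\beta$.*

**Theorem 3 (splitting of the Airy state).** *Fix a real $\epsilon_0$. Let $R_n$ be $N_n$-resonant with $N_n\to\infty$, and put $E_n=E(R_n,\epsilon_0)$. The spectral measure of $\frac23H^{3/2}-\pi R_n/8$ in the state $\Phi_0^{E_n}$ converges weakly to the probability measure with mass*

$$p_\epsilon\operatorname{sinc}^2(\epsilon-\epsilon_0)$$

*at each $\epsilon\in\Sigma_\beta$.*

This covers the WKB levels (1) in the resonant windows, which correspond to odd multiples $\epsilon_0$ of $\pi/8$.

## III. Semiclassical passage through the origin

### A. Transverse modes

Introduce $t=x/\sqrt k$ and $\eta=k^{1/4}y$. The function

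$$\zeta(t)=\tfrac{\sqrt\pi}2e^{3\pi i/8}\,t^{1/2}H^{(1)}_{1/4}(t^2/2)$$

solves $\ddot\zeta+t^2\zeta=0$ and is smooth on $[0,\infty)$. Standard Bessel formulas [14] give $\zeta=t^{-1/2}e^{it^2/2}(1+O(t^{-2}))$ at infinity, so $\operatorname{Im}(\bar\zeta\dot\zeta)=1$. They also give

$$\zeta(0)=\frac{\sqrt\pi\,e^{-i\pi/8}}{\Gamma(3/4)},\qquad \dot\zeta(0)=\frac{i\sqrt\pi\,e^{i\pi/8}}{2\Gamma(5/4)},\qquad \zeta(0)\dot\zeta(0)=i\sqrt2 .\tag{7}$$

Write $\zeta=\rho\,e^{i(t^2/2+\vartheta)}$, with $\rho>0$ and $\vartheta$ continuous and tending to zero at infinity. Following Ref. [10], define

$$\mathcal G_j(t,\eta)=\rho^{-1/2}\exp\Big[\frac i2\Big(\frac{\dot\rho}{\rho}\eta^2-q_j\vartheta\Big)\Big]h_{2j}(\eta/\rho).$$

Since $\rho^2(t+\dot\vartheta)=1$ and $\ddot\rho+t^2\rho=\rho^{-3}$, substitution gives

$$2i\partial_t\mathcal G_j=(-\partial_\eta^2+t^2\eta^2-q_jt)\mathcal G_j .$$

Hence the real and imaginary parts of $G_j(x,y)=k^{1/8}\mathcal G_j(t,\eta)=A_j+iB_j$ satisfy

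$$(H_\perp-q_jx)A_j=-2k\,\partial_xB_j,\qquad (H_\perp-q_jx)B_j=2k\,\partial_xA_j .\tag{8}$$

The functions $g_j=i^j\mathcal G_j(0,\cdot)$ form an orthonormal basis of the even functions of $\eta$. We claim that

$$\int g_jg_l\,d\eta=J_{jl}.$$

By the Hermite generating function, $\sum_j\mathcal G_j(0,\eta)s^{2j}/\sqrt{(2j)!}$ is the part even in $s$ of

$$\pi^{-1/4}\zeta^{-1/2}\exp\Big(\frac{i\dot\zeta}{2\zeta}\eta^2+\frac{\sqrt2\,s\eta}{\zeta}-\frac{\bar\zeta}{2\zeta}s^2\Big)\Big|_{t=0}.$$

Multiply this by the same expression with $s'$ and integrate over $\eta$. By (7), the Gaussian integral equals

$$2^{-1/4}\exp\left[bss'-\tfrac{ib}2(s^2+s'^2)\right].$$

Taking even parts and multiplying both $s$ and $s'$ by $e^{i\pi/4}$ gives (3), which proves the claim.

It follows that $\bar g_l=\sum_jJ_{jl}g_j$, so $J^2=1$. Each column of $J$ decreases faster than any power of $j$, because it lists the Hermite coefficients of a Schwartz function, up to phases. Finally,

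$$F=\sum_jw_jg_j\quad\text{satisfies}\quad \bar F=\sigma F\iff J\bar w=\sigma w.\tag{9}$$

### B. Matching

**Proposition 2.** *Let $w$ be a rapidly decreasing sequence with $J\bar w=\sigma w$. For $E\ge1$ put $\mu_j=e^{i\theta_j}w_j$. There is a real $v$ in the domain of $H$ such that*

$$\Big\|k(H-E)v+\sum_jq_j^{1/2}(\operatorname{Im}\mu_j)\Phi_j^E\Big\|\le Ck^{-3/4},\tag{10}$$

$$\Big\|v-\sum_jq_j^{-1/2}(\operatorname{Re}\mu_j)\Phi_j^E\Big\|\le C\|\operatorname{Im}\mu\|_{\ell^2}+Ck^{-3/4}.\tag{11}$$

*The constant depends only on a bound for $\sum_jq_j^p|w_j|$, where $p$ is absolute.*

*Proof.* We first work in $x>0$ with the modes $q_j\le k$. The symbol $\lesssim$ hides a constant times a fixed power of $q_j$. Such factors can be summed against $|w_j|$.

**Step 1: an exact identity.** Put

$$\phi_j=(\operatorname{Re}\mu_j)\varphi_j+(\operatorname{Im}\mu_j)\varphi_j'/k,\qquad \Psi_j=\phi_jA_j+k^{-1}\phi_j'B_j .$$

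Differentiating the Airy equation shows that

$$f_j\equiv(-\partial_x^2+q_jx-E)\phi_j=-(\operatorname{Im}\mu_j)\,q_j\varphi_j/k .$$

Drop the index $j$. Equation (8) gives

$$(H-E)(\phi A)=fA-2k\phi B_x-2\phi'A_x-\phi A_{xx},$$

$$(H-E)(\phi'B)=(f'-q\phi)B+2\left[(k^2-qx)\phi+f\right]B_x+2k\phi'A_x-\phi'B_{xx}.$$

The large terms cancel in $\Psi$, leaving

$$(H-E)\Psi=fA-\phi A_{xx}-k^{-1}\left[\phi'B_{xx}+q\phi(B+2xB_x)-f'B-2fB_x\right].$$

Insert the bounds (A1) and (A2) of Appendix A. Every term after $fA$ is $\lesssim|w_j|k^{-3/4}$ in $L^2$, and so is $f(A-\chi)$. Thus

$$\|(H-E)\Psi_j-f_j\chi_j\|\lesssim|w_j|k^{-3/4},\qquad \|\Psi_j-\phi_j\chi_j\|\lesssim|w_j|k^{1/4}.\tag{12}$$

**Step 2: data at $x=0$.** Let $Z(\phi)=\phi(0)-i\phi'(0)/k$. The Airy asymptotics [14] give

$$Z(\varphi_j)=i^je^{-i\theta_j}+O(q_jk^{-3}).\tag{13}$$

Since $\varphi_j''(0)=-k^2\varphi_j(0)$, we have $Z(\varphi_j'/k)=iZ(\varphi_j)$. Therefore

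$$Z(\phi_j)=\mu_jZ(\varphi_j)=i^jw_j\left(1+O(q_jk^{-3})\right).$$

At $x=0$, direct differentiation gives

$$\Psi=\operatorname{Re}[Z(\phi)G],\qquad k^{-1}\Psi_x=-\operatorname{Im}[Z(\phi)G]+k^{-1}\operatorname{Re}[Z(\phi)G_x]-k^{-2}fB .$$

Let $V=\sum_{q_j\le k}\Psi_j$. The sum of the functions $Z(\phi_j)G_j(0,\cdot)$ equals $k^{1/8}F$, up to the truncation and the error in (13). By (9), $F$ is real for $\sigma=1$ and purely imaginary for $\sigma=-1$.

Set $d=k^{-1}V_x(0,\cdot)$ if $\sigma=1$, and $d=V(0,\cdot)$ if $\sigma=-1$. The leading term vanishes in either case, and $k^{-1}\partial_x=k^{-3/2}\partial_t$. Hence $d(y)=k^{1/8}d_0(\eta)$ with

$$\|d_0\|+\|d_0''\|+\|\eta^2d_0\|=O(k^{-3/2}).$$

**Step 3: the boundary condition.** Choose a smooth $\omega(t)$ that equals $1$ near $0$ and vanishes for $t\ge1$. Subtract from $V$ the function

$$\omega(t)\sin(kx)\,d(y)\quad(\sigma=1),\qquad \omega(t)\cos(kx)\,d(y)\quad(\sigma=-1).$$

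This correction has norm $O(k^{-5/4})$. Its image under $H-E$ has $L^2_y$ norm $O(k^{-1})$ on an $x$-interval of length $k^{1/2}$, hence total norm $O(k^{-3/4})$.

The corrected function satisfies the Neumann or Dirichlet condition exactly. Its extension with parity $\sigma$ is $C^1$ across $x=0$, and both it and its image under $H$ are in $L^2$. It therefore belongs to the domain of $H$. Divide this extension by $\sqrt2\,k$ to obtain $v$.

**Step 4: normalization.** The identity $[\varphi_j'^2+(E-q_jx)\varphi_j^2]'=-q_j\varphi_j^2$ and (13) give

$$\int_0^\infty\varphi_j^2\,dx=\frac{k^2}{q_j}\left(1+O(q_jk^{-3})\right).\tag{14}$$

So the extension of $\varphi_j\chi_j$ is $\sqrt2\,kq_j^{-1/2}(1+O(q_jk^{-3}))\Phi_j^E$. Now (10) and (11) follow from (12) and the bound $\|\varphi_j'\|\le Ck^2$ in (A2). The modes $q_j>k$ contribute $O(k^{-2})$ to the sums. ∎

## IV. The universal spectrum

We prove Proposition 1, leaving the exponential decay to Appendix B. Put

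$$\Lambda=-\frac{\cos\beta+J}{\sin\beta}.$$

This is a bounded self-adjoint operator on $\ell^2$, and (4) reads

$$\cos(\epsilon/q)\,c=\Lambda\sin(\epsilon/q)\,c.\tag{15}$$

On the Hilbert space $\bigoplus_jL^2([-1/q_j,1/q_j],ds/2)$ define $I_j(f)=\int f_j\,ds$ and

$$(Kf)_j(s)=\frac i2\int\operatorname{sgn}(s-s')f_j(s')\,ds'+\frac12\big(\Lambda I(f)\big)_j .$$

The operator $K$ is self-adjoint. It is compact because the $j$th blocks of the integral operator and of $I$ are compact, with norms $O(q_j^{-1})$ and $O(q_j^{-1/2})$. It is injective because $-i(Kf)'=f$. Thus $K^{-1}$ has discrete spectrum and a complete orthonormal set of eigenvectors.

If $f=\epsilon Kf$, then $f_j=c_je^{i\epsilon s}$ and $\|f\|^2=\sum_j|c_j|^2/q_j$. For any function of this form, $f-\epsilon Kf$ is constant on each interval. Averaging over the two endpoints shows that it vanishes exactly when (15) holds.

The right side of (15) lies in $\ell^2$, and $\cos(\epsilon/q_j)\to1$, so $c\in\ell^2$. For $\epsilon=0$, equation (4) forces $c=0$. Hence $\Sigma_\beta$ is the spectrum of $K^{-1}$. Since (4) is real, each eigenspace is spanned by real sequences $c$.

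Consider the unit vector equal to $e^{i\epsilon_0s}$ on the interval $j=0$ and to zero on the others. Its overlap with an eigenvector is $c_0\operatorname{sinc}(\epsilon-\epsilon_0)$. Parseval's identity gives (5).

Finally, take $f=\cos(\pi s/2)e^{i\epsilon_0s}$ on that same interval. Then $f=K(-if')$, so $\|(K^{-1}-\epsilon_0)f\|=\frac\pi2\|f\|$. Thus $\Sigma_\beta$ comes within $\pi/2$ of every real $\epsilon_0$. ∎

## V. Arithmetic mechanism of confinement

### A. Resonant phases

Fix a real $\gamma$ with $e^{2i\gamma}=\sigma e^{i\beta}$. Let $R$ be $N$-resonant, so that $\gamma\equiv\pi(R-2)/8\pmod\pi$. For $j\le N$, the number $R/q_j$ is an integer. Since $q_j^2\equiv1\pmod8$ and $R$ is odd,

$$R/q_j\equiv Rq_j\equiv R+4j\pmod 8 .$$

The term $4j$ contributes $\pi j/2$ to $\theta_j$, which cancels the explicit $\pi j/2$ modulo $\pi$. At the energy $E(R,\epsilon)$ we therefore have

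$$\theta_j\equiv\gamma+\epsilon/q_j\pmod\pi,\qquad j\le N.\tag{16}$$

The phases now tend to a constant, and the remaining coupling $J$ is an involution. This is why repeated passages do not drive the state to ever higher modes.

For real $c\in\ell^2$ and $w=e^{-i(\gamma+\epsilon/q)}c$, the condition $J\bar w=\sigma w$ is

$$D\equiv Je^{i\epsilon/q}c-e^{-i(\beta+\epsilon/q)}c=0.\tag{17}$$

Its imaginary part is (4). Conversely, (4) says that $D$ is real, and $J^2=1$ gives $JD=-e^{-i\beta}\bar D$. Since $\sin\beta\ne0$, this forces $D=0$. Thus (4) and (17) are equivalent.

### B. Proof of Theorem 1 and the Corollary

Apply Proposition 2 to $w=e^{-i(\gamma+\epsilon/q)}c$. Its constant is independent of $R$ and $N$. By (16), $\mu_j=\pm c_j$ for $j\le N$, while $|\mu_j|=|c_j|$ for every $j$.

Proposition 1, used with a rate slightly smaller than $r$, gives $\|q^{1/2}\operatorname{Im}\mu\|_{\ell^2}\le Cr^N$. Equations (10) and (11) then give both estimates for $v$. They also give $\|v\|=1+O(r^N+k^{-3/4})$. Since $R\ge M_N$, the energy is large when $N$ is, and $u=v/\|v\|$ proves Theorem 1. ∎

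For the Corollary we need the size of $M_N$. A prime $p\equiv1\pmod4$ divides $M_N$ exactly when $p\le4N+1$. A prime $p\equiv3\pmod4$ does so exactly when $3p\le4N+1$. Higher prime powers contribute $O(\sqrt N\ln N)$ to the logarithm. The prime number theorem for progressions gives

$$\ln M_N\sim 2N+\tfrac23N=\tfrac83N .$$

Choose $N=\lceil\delta\ln X/\ln(1/r)\rceil$, so that $r^N\le X^{-\delta}$. The condition $E\in[X,2X]$ confines $R$ to an interval of length comparable to $X^{3/2}$. For $r$ close to $b$, the number of resonant integers in it is

$$X^{\frac32-\frac{8\delta}{3\ln(1/r)}+o(1)} .$$

The exponent approaches $\frac32(1-\delta/\delta_*)$ as $r\downarrow b$, which proves the count. Item 2 and the first claim of item 1 follow from the spectral theorem.

For fixed $j$, (14) and the pointwise bound on $\varphi_j$ in Appendix A show that $\Phi_j^E$ has probability $O(1/k)$ in $|x|\le k$. Outside that region its transverse width is $O(k^{-1/2})$. Since $c$ is summable, $u$ concentrates in $\{|x|\ge k,\ |y|\le y_0\}$. This proves item 3.

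It also shows that $u(x,y)$ and $u(y,x)$ are asymptotically orthogonal. For $\sigma=1$, their sum and difference are approximate eigenfunctions in two different one-dimensional representations of $D_4$. This completes item 1. ∎

### C. Proof of Theorem 2

Fix a rapidly decreasing $w$ with $J\bar w=\sigma w$, and let $v_n$ be given by Proposition 2 at energy $E_n$. Then $\langle u_n,(H-E_n)v_n\rangle=0$. By (10) and dominated convergence,

$$\operatorname{Im}\sum_j\overline W_jw_j=0 .$$

Let $e_l$ be the $l$th unit sequence. For any $\tau\in\mathbb C$, the choice $w=\tau e_l+\sigma\bar\tau Je_l$ is admissible. It gives

$$\operatorname{Im}\left\{\bar\tau\left[\sigma(J\overline W)_l-W_l\right]\right\}=0 .$$

Since $\tau$ is arbitrary, (6) follows.

(a) Equation (3) gives $J_{0j}^2=2^{-1/2}\binom{2j}j8^{-j}$. Hence $J_{00}=2^{-1/4}$ and $\sum_jq_jJ_{0j}^2=3$. Bessel's inequality gives $\sum_j a_j^2\le1$. The first component of (6) and the Cauchy–Schwarz inequality now yield

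$$(1-2^{-1/4})|a_0|\le(3-2^{-1/2})^{1/2}(1-a_0^2)^{1/2},$$

which is the stated bound.

If $W$ were nonzero and finitely supported, its transform in Appendix B would be a nonzero polynomial. By (B1), the transform of $J\overline W$ would not be rational. This contradicts (6).

(b) By (16), $W=e^{-i(\gamma+\epsilon/q)}c$ with $c_j=\pm q_j^{1/2}a_j$. Thus (6) gives (17), and hence (4), componentwise. Since $a\in\ell^2$, we have $\sin(\epsilon/q)c\in\ell^2$. Then (4) and $\sin\beta\neq0$ imply $c\in\ell^2$. ∎

### D. Proof of Theorem 3

Fix $\epsilon\in\Sigma_\beta$ and a normalized solution with $c_0^2=p_\epsilon$. Let $u_n$ be the state of Theorem 1 at $E_n'=E(R_n,\epsilon)$. For the functions $\varphi,\tilde\varphi$ of mode $0$ at $E_n,E_n'$, integration by parts and (13) give

$$(E_n'-E_n)\int_0^\infty\varphi\tilde\varphi\,dx=\varphi(0)\tilde\varphi'(0)-\varphi'(0)\tilde\varphi(0)=k\sin(\epsilon-\epsilon_0)+o(k).$$

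If $\epsilon\ne\epsilon_0$, then $E_n'-E_n\sim(\epsilon-\epsilon_0)/k$. If $\epsilon=\epsilon_0$, the two functions coincide. In both cases, (14) and the orthogonality of the transverse modes give

$$|\langle\Phi_0^{E_n},u_n\rangle|^2\to p_\epsilon\operatorname{sinc}^2(\epsilon-\epsilon_0).$$

Let $P_n$ be the spectral projection of $\frac23H^{3/2}-\pi R_n/8$ onto a fixed neighborhood of $\epsilon$. Since $\|(H-E_n')u_n\|=o(1/k)$, we have $\|P_nu_n-u_n\|\to0$. Consequently

$$\liminf_n\|P_n\Phi_0^{E_n}\|^2\ge p_\epsilon\operatorname{sinc}^2(\epsilon-\epsilon_0).$$

By (5), these lower bounds sum to one over the discrete set $\Sigma_\beta$. This proves weak convergence. ∎

## VI. Conclusions

We have replaced the adiabatic description of the Yang–Mills channel states by a high-energy rule with proved error bounds. There are three main findings.

- No sequence of high-energy eigenfunctions approaches the Airy state, or any state built from a fixed finite set of the modes $\Phi_j^E$.
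- At the arithmetic energies (2), states built from infinitely many modes remain in the channel beyond the Heisenberg time. They locate true eigenvalues more precisely than the mean spacing by a power of $E$.
- Within the resonant windows, $\Sigma_\beta$ accounts for all the limiting spectral weight of the Airy state.

The states $u$ are quasimodes in the sense of Arnold [15], and we have not proved that each is close to a single eigenfunction. That would follow if only one eigenvalue of the relevant symmetry lay within $E^{-1/2-\delta'}$ of $E$, for some $\delta'<\delta$. This spacing question remains open. Away from the resonant windows, we have established only the constraints of Theorem 2.

## Appendix A: Estimates for the modes

Write $\langle t\rangle=(1+t^2)^{1/2}$. For $x>0$ and $m=0,1,2$, the $L^2_y$ norms satisfy

$$\|\partial_x^mG_j\|\lesssim k^{-m/2}\langle t\rangle^{-m},\quad \|\partial_x^mB_j\|\lesssim k^{-m/2}\langle t\rangle^{-m-2},\quad \|A_j-\chi_j\|\lesssim\langle t\rangle^{-2}.\tag{A1}$$

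To see this, put $Y=\eta/\rho$. Then

$$\mathcal G_j=\rho^{-1/2}e^{iP}h_{2j}(Y),\qquad P=\tfrac12(\rho\dot\rho Y^2-q_j\vartheta).$$

The Hankel expansion can be differentiated term by term. For $t\ge1$ it shows that $\vartheta$, $\rho\dot\rho$ and $t^{1/2}\rho-1$ are $O(t^{-2})$, and that $\dot\rho/\rho=O(t^{-1})$. Each derivative gains a further factor $t^{-1}$.

On the factor multiplying $\rho^{-1/2}$, differentiation at fixed $\eta$ acts as $\partial_t-(\dot\rho/\rho)(Y\partial_Y+\frac12)$. The first two bounds follow from

$$\|Y^a\partial_Y^{a'}h_{2j}\|\le C_{a,a'}\,q_j^{(a+a')/2},\qquad |\sin P|\le|P| .$$

For the third, we also use that a unitary dilation by $1+O(t^{-2})$ changes $h_{2j}$ by $O(q_jt^{-2})$ in norm. For $t\le1$, the bounds follow from the smoothness of $\zeta$, the positivity of $\rho$ and normalization.

For $q_j\le k$ and $m=0,1,2$, the norms in $L^2(0,\infty)$ satisfy

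$$\|\varphi_j^{(m)}\|\le Ck^{m+1},\qquad \|\langle t\rangle^{-2}\varphi_j^{(m)}\|\lesssim k^{m+1/4}.\tag{A2}$$

Indeed, $|\mathrm{Ai}^{(m)}(-s)|\le C\langle s\rangle^{m/2-1/4}$ for $s\ge0$, with exponential decay on the other half-line. This gives the first bound. It also gives $|\varphi_j^{(m)}|\le Ck^m$ for $x\le E/(2q_j)$.

For the second bound, use $\int_0^\infty\langle t\rangle^{-4}dx=Ck^{1/2}$ on that interval. Beyond it, combine $\langle t\rangle^{-2}\le4q_j^2k^{-3}$ with the first bound.

## Appendix B: Exponential decay of the channel amplitudes

For $a\in\ell^2$ and $|\xi|<1$, define

$$\hat a(\xi)=\sum_j\nu_ja_j\xi^j,\qquad \nu_j=\frac{(2j-1)!!}{\sqrt{(2j)!}}\le1 .$$

Average (3) over a centered Gaussian variable $s'$ of small variance $\xi$. The right side becomes

$$2^{-1/4}(1-b\xi)^{-1/2}e^{\tilde\xi s^2/2},\qquad \tilde\xi=\frac{b-\xi}{1-b\xi}.$$

Comparing coefficients of $s^{2j}$ and continuing analytically gives the first of the identities

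$$\widehat{Ja}(\xi)=2^{-1/4}(1-b\xi)^{-1/2}\,\hat a(\tilde\xi),\qquad \widehat{q^{-1}a}(\xi)=\int_0^1\hat a(s^4\xi)\,ds.\tag{B1}$$

The second follows from $\int_0^1s^{4j}ds=1/q_j$.

Fix $r\in(b,1)$, so that $-r<\tilde r<0$. Let $\Omega$ be the open disc with real diameter $(\tilde r,r)$. It contains $0$, lies in $|\xi|<r$, and is preserved by the involution $\xi\mapsto\tilde\xi$. Let $\mathcal A$ be the space of functions holomorphic in $\Omega$ and continuous on its closure, with the supremum norm.

The map $\iota:a\mapsto\hat a$ from $\ell^2$ to $\mathcal A$ is bounded and injective. Its range is dense because it contains the polynomials.

By (B1), $J$ induces a bounded operator on $\mathcal A$, and $q^{-1}$ induces a compact one. For the latter, the integral over $s\le1-s_0$ is compact by Montel's theorem, and the remainder has norm at most $s_0$. The operators $\sin(\epsilon/q)$ and $1-\cos(\epsilon/q)$ are norm-convergent power series in $q^{-1}$ without constant term. They too are compact on $\mathcal A$.

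Equation (15) has the form $c=Tc$, where

$$T=1-\cos(\epsilon/q)+\Lambda\sin(\epsilon/q)$$

is compact on $\ell^2$. Its transpose induces a compact operator $\hat T$ on $\mathcal A$, with $\iota T^{\mathsf t}=\hat T\iota$. Let $n=\dim\ker(1-T)$, and let primes denote dual maps. The Fredholm alternative and the injectivity of $\iota$ give

$$\dim\ker(1-\hat T')=\dim\ker(1-\hat T)\ge\dim\ker(1-T^{\mathsf t})=n .$$

The map $\iota'$ is injective because $\iota$ has dense range. It sends $\ker(1-\hat T')$ into $\ker(1-T)$, and by the dimension count it is onto. Every solution $c$ of (4) therefore defines a bounded functional on $\mathcal A$:

$$\Big|\sum_jc_ja_j\Big|\le C\sup_\Omega|\hat a| .$$

Taking $a=e_j$ gives $|c_j|\le Cr^j$, which completes the proof of Proposition 1. ∎
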